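\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\newcommand{\N}{\mathbb N}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}

\begin{document}

\title{Spanning trees that reflect the undominated ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the graphs that have a spanning tree reflecting their
undominated ends, which solves a problem left open by Carmesin and by
B\"urger and Kurkofka. Our criterion consists of a condition on infinitely
connected vertex sets and a condition on cuts. The first condition alone
characterises the graphs that have a spanning tree without dominated rays.

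As applications, we show that the Farey graph is the only excluded minor for
spanning trees reflecting the undominated ends, and we determine the least
order of a connected graph that has no rayless spanning tree although all its
rays are dominated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A vertex $v$ of a graph $G$ \emph{dominates} a ray $R$, and the end
of $R$, if $G$ contains an infinite $v$--$(R-v)$ fan. By the star-comb lemma,
every spanning tree of $G$ contains a ray from each undominated end. Let us
call a spanning tree $T$ \emph{reflecting} if it has no more ends than this
forces it to have: no ray of $T$ is dominated in $G$, and no two disjoint rays
of $T$ are equivalent in $G$. Equivalently, $T$ \emph{reflects the undominated
ends}, in that the natural map $\Omega(T)\to\Omega(G)$ is injective and has
these ends as its image. In this paper we determine which graphs have such a
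tree.

The problem has grown out of two conjectures. Halin~\cite{Halin} conjectured
that every connected graph has an \emph{end-faithful} spanning tree, one for
which the natural map is bijective. \v Sir\'a\v n~\cite{Siran} conjectured that
every connected graph whose rays are all dominated has a rayless spanning tree.
Seymour and Thomas~\cite{ST} refuted both with an infinitely connected graph of
order $2^{\aleph_0}$, and Thomassen~\cite{Thomassen} found a counterexample
independently. Carmesin~\cite{Carmesin} then proved that every connected graph
has a spanning tree with exactly one rooted ray in each undominated end. His
trees may contain dominated rays as well, and in the graph of Seymour and
Thomas they have to.

B\"urger and Kurkofka~\cite[Section~3]{BK3} state the characterisation of the
graphs with a reflecting spanning tree as an open problem, and they find such
trees in two classes of connected graphs. One consists of the \emph{finitely
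separable} graphs, those in which any two vertices are separated by a finite
cut; here they build on Bruhn and Diestel~\cite{BD}. The other consists of the
graphs that have both a normal spanning tree and a tree-decomposition that
displays the undominated ends and has pairwise disjoint finite connected
separators. For countable graphs, the related question of which sets of
dominated ends a spanning tree can omit has been studied by Laviolette and
Polat~\cite{LP}.

To state our solution we need two definitions. A set of vertices is
\emph{inseparable} in $G$ if no two of its vertices can be separated in $G$ by
finitely many other vertices. A \emph{cut} will be a bipartition $\{A,B\}$ of
$V(G)$, and its \emph{rim} is the set of endvertices of the $A$--$B$ edges. The
cut is \emph{tame} if its rim is covered by finitely many rayless trees, each
contained in $G[A]$ or in $G[B]$. For example, \emph{finite} cuts, those with
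finitely many $A$--$B$ edges, are tame.

\begin{mainresult}\label{thm:main}
Let $G$ be any connected graph. Then the following assertions are equivalent:
\begin{enumerate}
\item $G$ has a spanning tree that reflects its undominated ends;
\item every inseparable vertex set of $G$ is contained in a rayless tree, and
every two disjoint non-empty finite vertex sets are separated by a tame cut.
\end{enumerate}
\end{mainresult}

\noindent Neither condition in (ii) implies the other. In a large class of
graphs, which includes all the countable ones, the first condition is automatic
and the second can be phrased in terms of undominated combs:

\begin{maincorollary}\label{cor:normal}
Let $G$ be any connected graph whose inseparable sets are countable, for example
a graph with a normal spanning tree. Then $G$ has a reflecting spanning tree if
and only if every two disjoint non-empty finite vertex sets are separated by a
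cut each of whose sides induces a subgraph that has finitely many components
and in which every comb attached to the rim is dominated.
\end{maincorollary}

The first condition in Theorem~\ref{thm:main}~(ii) is responsible for the
dominated rays:

\begin{mainresult}\label{thm:local}
Let $G$ be any connected graph. Then the following assertions are equivalent:
\begin{enumerate}
\item $G$ has a spanning tree none of whose rays is dominated in $G$;
\item every inseparable vertex set of $G$ is contained in a rayless tree.
\end{enumerate}
In particular, $G$ has a rayless spanning tree if and only if all its rays are
dominated and {\upshape(ii)} holds.
\end{mainresult}

\noindent Thus, whenever \v Sir\'a\v n's conjecture fails, it fails at a single
inseparable set. The conjecture was known to hold for graphs with a normal
spanning tree~\cite{BK3}, for graphs without a subdivided $\aleph_1$-regular
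tree~\cite{Polat}, and more generally for the normally traceable graphs
of~\cite{BKrank}. All these graphs have end-faithful spanning trees, and we
shall see that this alone implies~(ii).

The second condition in Theorem~\ref{thm:main}~(ii) can fail even in countable
planar graphs. The \emph{halved Farey graph} is built from a single edge in
$\omega$ rounds: in every round we add, for each edge created in the previous
round, a new vertex joined to both its endvertices. The \emph{Farey graph}
consists of two halved Farey graphs that share just their initial edge. A minor
is \emph{tight} if its branch sets are finite.

\begin{mainresult}\label{thm:farey}
Let $G$ be any graph. Then the following assertions are complementary:
\begin{enumerate}
\item $G$ contains the Farey graph as a tight minor;
\item every connected tight minor of $G$ has a spanning tree that reflects its
undominated ends.
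\end{enumerate}
The same holds with `minor' in place of `tight minor'.
\end{mainresult}

\noindent That the Farey graph has no reflecting spanning tree can be extracted
from the arguments in~\cite[Section~3]{BK3}; the point of
Theorem~\ref{thm:farey} is that there is no other obstruction, of any
cardinality. The closest earlier result is Kurkofka's theorem~\cite{Farey} that
an infinitely edge-connected graph has a tight Farey minor if no two of its
vertices are joined by infinitely many independent paths. This follows from
Theorem~\ref{thm:farey} and Lemma~\ref{lem:finitecut}.

The first condition in Theorem~\ref{thm:main}~(ii) still speaks about rayless
trees, and whether it can fail in a graph of a given order is a question of set
theory. Indeed, Komj\'ath~\cite{Komjath} showed that Martin's axiom provides
every infinitely connected graph of order less than $2^{\aleph_0}$ with a
rayless spanning tree. Our last result identifies the set theory involved. Call
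a family of infinite sets \emph{colourable} if some map from its union to $\N$
takes infinitely many values on every member, and let $\mu$ be the least size of
a family of infinite sets that is not colourable.

\begin{mainresult}\label{thm:order}
Every connected graph of order less than $\mu$ has a spanning tree without
dominated rays, and there is an infinitely connected graph of order $\mu$
without a rayless spanning tree. In particular, $\mu$ is the least order of a
counterexample to \v Sir\'a\v n's conjecture.
\end{mainresult}

This paper is organised as follows. We prove Theorem~\ref{thm:local} in
Section~\ref{sec:local}, and use it in Section~\ref{sec:cuts} to obtain
Theorem~\ref{thm:main} and Corollary~\ref{cor:normal}. The two applications,
Theorems~\ref{thm:farey} and~\ref{thm:order}, follow in
Sections~\ref{sec:farey} and~\ref{sec:order}.

Our notation is that of~\cite{Diestel}, and we work in ZFC. A \emph{star} or
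\emph{comb attached to} a vertex set $W$ is a subdivided countably infinite star
with its leaves in $W$, or a comb with its teeth in $W$; the leaves or teeth form
its \emph{attachment set}. A comb is \emph{dominated} if its spine is. We do not
distinguish between a vertex set and the subgraph it induces where no confusion
can arise.

\section{Inseparable sets and rayless trees}\label{sec:local}

\noindent In this section we prove Theorem~\ref{thm:local}. After collecting
some tools, we reduce the construction of a spanning tree without dominated rays
to a local task, and then solve this task using the rayless trees provided
by~(ii).

\subsection{Forests, stars and combs}
The \emph{star-comb lemma}~\cite[Lemma~8.2.2]{Diestel} says that for every
infinite vertex set $W$ in a connected graph there is a star or a comb attached
to $W$. In a rayless tree it must be a star. For a vertex set $W$ in a rooted
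tree $T$ we write $\dc W_T$ for the union of the paths from $W$ to the root.
Every rooted ray of $\dc W_T$ is the spine of a comb in $T$ attached to $W$. We
also recall that $v$ dominates $R$ if and only if no finite set of other vertices
separates $v$ from a tail of $R$.

For a vertex set $Z$, a \emph{$Z$-forest} is a forest that contains $Z$ and has
exactly one vertex of $Z$ in each component. This vertex is the \emph{root} of
the component and of its vertices.

\begin{lemma}\label{lem:forest}
Let $F$ be any rayless $Z$-forest.
\begin{enumerate}
\item If $F'\supseteq F$ is a $Z$-forest and $F'-F$ is rayless, then $F'$ is
rayless.
\item If a tree $T$ meets $F$ and $T-F$ is rayless, then $F$ can be extended by
edges of $T$ to a rayless $Z$-forest on $V(F)\cup V(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rooted ray of $F'$ that leaves $F$ cannot return to it, which gives (i). For
(ii), root $T$ in a vertex of $F$, join every vertex of $T-F$ to its parent in
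$T$, and apply~(i).
\end{proof}

Our next tool is a version of the \emph{envelopes} of Kurkofka and
Pitz~\cite{KP} that remembers how it was built. Given a vertex set $Z$ and a
well-ordered sequence $(S_\alpha)_{\alpha<\kappa}$ of stars and combs in $G$,
write
\[
Z_\alpha:=Z\cup\bigcup_{\beta<\alpha}V(S_\beta)\qquad\text{and}\qquad
Y_\alpha:=V(S_\alpha)\setminus Z_\alpha .
\]
We call $(S_\alpha)$ a \emph{star-comb sequence over $Z$} if every $S_\alpha$
meets $Z_\alpha$ precisely in its attachment set, and its centre or spine avoids
$Z_\alpha$. The \emph{body} of the sequence is $Y:=\bigcup_\alpha Y_\alpha$.

Enumerate the attachment set of $S_\alpha$ as $a_\alpha^0,a_\alpha^1,\dots$,
following the spine if $S_\alpha$ is a comb. The connected set $Y_\alpha$ splits
into finite, possibly empty, sets $Y_\alpha^n$ such that every
$Y_\alpha^n\cup\{a_\alpha^n\}$ is connected in $S_\alpha$. For a star, let
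$Y_\alpha^n$ be the interior of the path from the centre to $a_\alpha^n$, and add
the centre to $Y_\alpha^0$. For a comb, let $Y_\alpha^n$ be the path from the
spine to $a_\alpha^n$, without $a_\alpha^n$, together with all earlier vertices
of the spine that have not been assigned yet.

\begin{lemma}\label{lem:envelope}
Let $Z$ and $D$ be disjoint vertex sets in any graph $G$ with $N(D)\subseteq Z$.
Then there is a star-comb sequence over $Z$ with body $Y\subseteq D$ such that
\begin{enumerate}
\item every component of $D-Y$ has finite neighbourhood;
\item for every finite $X\subseteq V(G)$, all but finitely many vertices of $Y$
are joined to $Z$ by a path in $G[Y\cup Z]-X$; for $X=\emptyset$, all of them are.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some component $K$ of $D-Z_\alpha$ has infinite neighbourhood, add to
$K$ one edge to each of its neighbours, and apply the star-comb lemma to $N(K)$
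in the resulting graph. The vertices of $N(K)$ have degree~$1$ there, so after
possibly deleting the first vertex of a spine we obtain a suitable $S_\alpha$.
When this process stops, (i) holds.

For (ii), call a vertex of $Y\cup Z$ \emph{caught} if it is not joined to $Z$ in
$G[Y\cup Z]-X$. We show by induction that $Y_\alpha$ contains only finitely many
caught vertices, and none if it avoids $X$. As $X$ meets only finitely many
$Y_\beta$, the induction hypothesis implies that only finitely many vertices of
$Z_\alpha$ are caught. So for almost all $n$, the vertex $a_\alpha^n$ is not
caught and $Y_\alpha^n$ avoids $X$, in which case no vertex of $Y_\alpha^n$ is
caught. If $Y_\alpha$ avoids $X$, then it contains no caught vertex at all, being
connected and adjacent to a vertex that is not caught.
\end{proof}

\subsection{A breadth-first construction}
Call a connected vertex set $D$ \emph{wide} if $N(D)$ is infinite and
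inseparable. A \emph{screen} for $D$ is a rayless $N(D)$-forest
$F\subseteq G[D\cup N(D)]$ such that every component of $D-F$ has finite
neighbourhood.

\begin{proposition}\label{prop:bfs}
Let $G$ be any connected graph in which every wide set has a screen. Then $G$ has
a spanning tree none of whose rays is dominated in $G$.
\end{proposition}

\noindent The proof combines two known ideas. We cut $G$ up transfinitely, as in
the partition trees of~\cite{KP}, and we attach new vertices as low as possible,
as in the breadth-first argument of~\cite{BK3}. The additional work lies in
property (c) below, which keeps the second idea effective at limit steps.

\begin{proof}
We construct an increasing sequence of trees $T_\alpha\subseteq G$, starting with
a single vertex as the common root and taking unions at limits. Write $h(v)$ for
the height of $v$ in these trees. The components of $G-T_\alpha$ are the
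\emph{cells} of stage $\alpha$. For each such cell $C$ we choose a rayless
$N(C)$-forest $F_C\subseteq G[C\cup N(C)]$, and we obtain $T_{\alpha+1}$ by adding
all these forests to $T_\alpha$. The set $E_C:=V(F_C)\cap C$ will be non-empty and
satisfy the following:
\begin{enumerate}[label=(\alph*)]
\item every component of $C-E_C$ has finite neighbourhood;
\item if $N(C)$ is finite, then $E_C$ is finite and connected and contains a
neighbour of every vertex of $N(C)$;
\item if $x\in E_C$ and $u\in N(C)$ are neighbours of the same component of
$C-E_C$, then the root of $x$ in $F_C$ has height at most $h(u)$.
\end{enumerate}

If $N(C)$ is finite, choose $E_C$ as in (b) and join a spanning tree of it by one
edge to a vertex of least height in $N(C)$. Then (a) and (c) hold too.

Suppose now that $N(C)$ is infinite. By (a), $\alpha$ is a limit. Any two vertices
$x,y\in N(C)$ lie in some $T_\beta$ with $\beta<\alpha$. For every successor
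$\gamma$ between $\beta$ and $\alpha$, the cell $C_\gamma\supseteq C$ of stage
$\gamma$ has a finite neighbourhood containing $x$ and $y$. By (b), the disjoint
sets $E_{C_\gamma}$ yield infinitely many independent $x$--$y$ paths. Hence $C$ is
wide and has a screen $F$, which meets $C$ since $N(C)$ is infinite.

We modify $F$ to achieve (c). Let $\mathcal K$ be the set of components of $C-F$
that have a neighbour in $N(C)$. For $K\in\mathcal K$, let $u_K$ be such a
neighbour of least height. For every vertex $x\in V(F)\cap C$ that is a neighbour
of some $K\in\mathcal K$, choose such a $K=:K(x)$ with $h(u_K)$ minimum. For every
$K\in\mathcal K$, take a finite subtree of $K$ that contains neighbours of $u_K$
and of the finitely many $x$ with $K(x)=K$, and add these vertices as leaves to
obtain a tree $T_K$. Now delete from $F$ the edge from each such $x$ to its
parent, and add all the trees $T_K$. The result is an $N(C)$-forest $F_C$. It is
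rayless by Lemma~\ref{lem:forest}~(i), applied to the union of $N(C)$ and the
trees $T_K$. It satisfies (a), because it meets every component of $C-F$ finitely.

To verify (c), let $K$ be the component of $C-F$ that includes the component of
$C-E_C$ in question. Then $K\in\mathcal K$ and $h(u_K)\le h(u)$. Either $x\in K$,
and its root is $u_K$; or $x\in N(K)$, and its root is $u_{K(x)}$, which has height
at most $h(u_K)$. This completes the construction. It ends with a spanning tree
$T$ of~$G$.

Suppose for a contradiction that some vertex $v$ dominates a rooted ray $R$ of
$T$. As the forests $F_C$ are rayless, $R$ passes in turn through infinitely many
sets $E_{C_0},E_{C_1},\dots$. Let $y_n$ be its last vertex in $E_{C_n}$. Then $y_n$
lies in $N(C_{n+1})$ and is the root of $y_{n+1}$ in $F_{C_{n+1}}$. Hence $C_{n+1}$
has a later stage than $C_n$ and is included in a component $K_n$ of
$C_n-E_{C_n}$. This component has $y_n$ as a neighbour and contains a tail of $R$.

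We claim that some vertex $u$ lies in $N(C_n)$ for all large $n$. If $v\notin C_m$
for some $m$, then for all $n\ge m$ the finite set $N(K_n)$ must contain $v$, as
otherwise it would separate $v$ from a tail of $R$. So we can take $u:=v$. If $v$
lies in every $C_n$, then $\bigcap_n C_n$ is a non-empty proper subset of $V(G)$,
and we take any of its neighbours as $u$.

For all large $n$, both $u\in N(C_n)$ and $y_n\in E_{C_n}$ are neighbours of $K_n$.
So (c) gives $h(y_{n-1})\le h(u)$, whereas the heights on $R$ tend to infinity.
\end{proof}

\subsection{Deducing Theorem~\ref{thm:local}}
It remains to turn rayless trees containing inseparable sets into screens.

\begin{lemma}\label{lem:screen}
If every inseparable set of a graph $G$ is contained in a rayless tree, then every
wide set in $G$ has a screen.
\end{lemma}

\begin{proof}
Let $D$ be wide and $U:=N(D)$. Let $B$ consist of the vertices of $D$ that cannot
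be separated from $U$ by finitely many other vertices. Since $U$ is inseparable,
so is $U\cup B$. Take a rayless tree containing $U\cup B$ and root it in $U$. Follow
from every $b\in B$ the path towards the root until it first meets $U$. Together
with $U$, these paths form a rayless $U$-forest $F_0\subseteq G[D\cup U]$. Put
$Z:=V(F_0)$, and let $Y$ be given by Lemma~\ref{lem:envelope} for $Z$ and
$D\setminus Z$. We claim:
\begin{equation}\label{eq:cling}
\text{for every finite $X$, almost all vertices of $Y$ are joined to $U$ in $G-X$.}
\end{equation}
Let $X'$ be the finite set consisting of $X$ and the paths in $F_0$ from the
vertices of $X\cap Z$ to their roots. Every $z\in Z\setminus(X'\cup U)$ lies on the
path in $F_0$ from some $b\in B$ to its root, and the segment from $b$ to $z$
avoids $X$. As $b$ is joined to $U$ in $G-X$, so is $z$. Now \eqref{eq:cling}
follows from Lemma~\ref{lem:envelope}~(ii) applied to $X'$.

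Let $H$ arise from $G[Y\cup Z]$ by identifying $Z$ to a single vertex $z^*$. By
Lemma~\ref{lem:envelope}~(ii), the graph $H$ is connected and $z^*$ dominates all
its rays. Moreover, $H$ has no infinite inseparable set. For suppose that $B'$ is
one, and pick $y\in B'\cap Y$. For every finite $X\subseteq V(G)\setminus\{y\}$,
almost all vertices of $B'$ lie in the component of $G[Y]-X$ that contains $y$.
By~\eqref{eq:cling}, $y$ is joined to $U$ in $G-X$. Thus $y\in B\subseteq Z$, which
is absurd.

So $H$ has no wide sets, and Proposition~\ref{prop:bfs} provides a spanning tree of
$H$ without dominated rays. This tree is rayless, and it yields a rayless
$Z$-forest on $Y\cup Z$. The union of this forest with $F_0$ is a screen for $D$,
by Lemmas~\ref{lem:forest}~(i) and~\ref{lem:envelope}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The implication (ii)$\to$(i) is Lemma~\ref{lem:screen} combined with
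Proposition~\ref{prop:bfs}. For (i)$\to$(ii), let $T$ be as in (i), rooted
arbitrarily, and let $B$ be inseparable. Every rooted ray of $\dc B_T$ is the spine
of a comb attached to $B$, and hence is dominated by every vertex of $B$. So
$\dc B_T$ is rayless. The last assertion of the theorem follows because every
spanning tree contains a ray from each undominated end.
\end{proof}

\begin{corollary}\label{cor:sufficient}
A connected graph has a spanning tree without dominated rays if its inseparable
sets are countable, or if it has an end-faithful spanning tree. In particular,
every counterexample to \v Sir\'a\v n's conjecture is also one to Halin's.
\end{corollary}

\begin{proof}
We verify Theorem~\ref{thm:local}~(ii) for an inseparable set $B$, which we may
assume to be infinite. If $B=\{b_0,b_1,\dots\}$, join each $b_n$ that has not been
covered yet to $b_0$ by a path that avoids all other vertices used so far. These
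paths form a rayless tree.

Now let $T$ be a rooted end-faithful spanning tree. Every ray of $\dc B_T$ is
dominated by all the infinitely many vertices of $B$, so any two such rays are
equivalent. Hence $\dc B_T$ is rayless or has a unique rooted ray $R$. In the
latter case, let $S$ be a star attached to $V(R)$. Then $\dc B_T-S$ is rayless, and
Lemma~\ref{lem:forest}~(ii) extends $S$ to a rayless tree containing~$B$.
\end{proof}

\section{Tame cuts and reflecting spanning trees}\label{sec:cuts}

\noindent To avoid a dominated ray, a spanning tree has to attach far-out parts of
this ray to vertices near its root. If different rays are attached to different
vertices, then some region between them is entered from two sides. If this happens
in a nested sequence of regions, the tree can acquire two rays in one undominated
end. Tame cuts will allow us to prevent this.

By a \emph{region} we mean a connected vertex set whose neighbourhood is finite and
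non-empty. A subgraph $F\subseteq G$ has \emph{finite adhesion} if all components
of $G-F$ have finite neighbourhoods. Our proof of Theorem~\ref{thm:main} needs
three lemmas.

\begin{lemma}\label{lem:adhesion}
Let $G$ be any connected graph whose inseparable sets are contained in rayless
trees, and let $S\subseteq V(G)$ be finite and non-empty. Then every rayless
$S$-forest $F\subseteq G$ extends to a rayless $S$-forest of finite adhesion.
\end{lemma}

\begin{proof}
Let $Y$ be given by Lemma~\ref{lem:envelope} for $Z:=V(F)$ and $V(G)\setminus Z$.
By Theorem~\ref{thm:local}, there is a rooted spanning tree $T$ without dominated
rays. Put $T':=\dc{Y\cup Z}_T$. For every component $K$ of $G-(Y\cup Z)$, the
vertices of $T'$ in $K$ lie on the paths from the finite set $N(K)$ to the root.
So $T'$ meets $K$ finitely, and it follows that $T'$ has finite adhesion.

Suppose that $T'$ contains a rooted ray $R$. Then $R$ is the spine of a comb
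attached to $Y\cup Z$. By Lemma~\ref{lem:envelope}~(ii), no finite set separates a
tail of $R$ from $Z$, so $R$ is also the spine of a comb attached to $Z$.
Infinitely many of its teeth lie in the same component of $F$. This rayless tree
contains a star attached to these teeth, whose centre dominates $R$. This
contradicts the choice of $T$. Hence $T'$ is rayless, and
Lemma~\ref{lem:forest}~(ii) completes the proof.
\end{proof}

Let $A_0$ and $B_0$ be disjoint non-empty finite vertex sets. An
$(A_0\cup B_0)$-forest $F$ \emph{splits} $A_0$ from $B_0$ if no component of $G-F$
has both a neighbour whose root lies in $A_0$ and a neighbour whose root lies in
$B_0$. Every $(A_0\cup B_0)$-forest $F'\supseteq F$ then does the same, because the
path in $F'$ from a vertex in a component $K$ of $G-F$ to its root passes through
$N(K)$.

\begin{lemma}\label{lem:split}
In a connected graph $G$, two disjoint non-empty finite vertex sets $A_0,B_0$ are
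separated by a tame cut if and only if some rayless $(A_0\cup B_0)$-forest splits
$A_0$ from $B_0$.
\end{lemma}

\begin{proof}
Given such a forest $F$, let $A$ consist of the components of $F$ rooted in $A_0$
and the components of $G-F$ adjacent to them. The rim of $\{A,V(G)\setminus A\}$
is contained in $F$, so this cut is tame.

Conversely, let $\{A,B\}$ be a tame cut with $A_0\subseteq A$ and $B_0\subseteq B$.
Every component of $G[A]$ or $G[B]$ meets the rim, so there are only finitely many
such components. Choose the cut with their number minimum. Then each of them meets
$A_0\cup B_0$, since otherwise we could move it to the other side; this would keep
the cut tame and reduce the number of components. Hence each of the rayless trees
covering the rim can be extended, by a path within its side, to meet $A_0\cup B_0$.
Add these trees one by one to the edgeless forest on $A_0\cup B_0$, using
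Lemma~\ref{lem:forest}~(ii). The resulting rayless forest $F$ contains the rim but
no $A$--$B$ edge. For every component $K$ of $G-F$, the set $K\cup N(K)$ lies in one
side of the cut. So $F$ splits $A_0$ from $B_0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $G$ be any connected graph that satisfies Theorem~\ref{thm:main}~{\upshape(ii)},
and let $C$ be any region. Then there is a rayless $N(C)$-forest
$F\subseteq G[C\cup N(C)]$ that contains all the neighbours of $N(C)$ in $C$, and
such that the neighbourhood of each component of $C-F$ is finite and lies in a
single component of $F$.
\end{lemma}

\begin{proof}
If the roots of a forest are coloured, we give every other vertex of the forest
the colour of its root. We first prove the following by induction on $k\ge1$:
\begin{quote}
For every region $K$ and every colouring of $N(K)$ with $k$ colours, there is a
rayless $N(K)$-forest $F\subseteq G[K\cup N(K)]$ such that every component of $K-F$
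has a finite and monochromatic neighbourhood.
\end{quote}
For $k=1$, take the edgeless forest on $N(K)$. For $k>1$ we may assume that all
colours are used. Let $A_0$ be one colour class and $B_0:=N(K)\setminus A_0$. By
Lemmas~\ref{lem:split} and~\ref{lem:adhesion}, some rayless $N(K)$-forest of finite
adhesion splits $A_0$ from $B_0$. Let $F'$ be its restriction to $K\cup N(K)$, which
is again an $N(K)$-forest. Every component of $K-F'$ is a region whose neighbourhood
carries fewer than $k$ colours. Apply the induction hypothesis to each of them, and
add the resulting forests to $F'$. The union is rayless by
Lemma~\ref{lem:forest}~(i), so it is as desired.

To deduce the lemma, join every neighbour of $N(C)$ in $C$ by an edge to $N(C)$.
Extend this rayless $N(C)$-forest by Lemma~\ref{lem:adhesion}, and let $F'$ be the
restriction of the result to $C\cup N(C)$. Give the vertices of $N(C)$ distinct
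colours, apply the statement above to every component of $C-F'$, and add the
resulting forests to $F'$.
\end{proof}

The construction below is modelled on Pitz's short proof~\cite{Pitz} of Carmesin's
theorem, and the converse implication adapts the treatment of finite fundamental
cuts in~\cite[Section~3]{BK3}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)$\to$(i). Let $T_0$ be a single vertex, the root. Given a rayless tree $T_n$ of
finite adhesion, obtain $T_{n+1}$ by adding, for every component $C$ of $G-T_n$, a
forest as in Lemma~\ref{lem:step}. Then $T_{n+1}$ is a rayless tree of finite
adhesion that contains $N(T_n)$. Hence $T:=\bigcup_nT_n$ is a spanning tree of $G$.

Let $R$ be a rooted ray of $T$. It leaves every $T_n$, and so has a tail in a
component $C_n$ of $G-T_n$. Since $T_{n+1}$ contains $N(T_n)$, the finite set
$N(C_{n+1})$ avoids $T_n$, and it separates $T_n$ from a tail of $R$. As every vertex
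lies in some $T_n$, the ray $R$ is undominated.

Let $R'$ be a rooted ray of $T$ that is equivalent to $R$ in $G$. Then $R'$ has a
tail in every $C_n$ too, so both rays pass through $N(C_{n+1})$. By
Lemma~\ref{lem:step}, all the paths in $T$ from the root to $N(C_{n+1})$ leave $T_n$
at the same vertex. Thus $R\cap T_n=R'\cap T_n$ for all $n$, and $R=R'$. So $T$ is
reflecting.

(i)$\to$(ii). Let $T$ be a reflecting spanning tree. The first condition holds by
Theorem~\ref{thm:local}. Given $A_0$ and $B_0$, delete finitely many edges of $T$ to
obtain an $(A_0\cup B_0)$-forest, with components $T_s$ for $s\in A_0\cup B_0$. Let
$A$ be the union of the sets $V(T_s)$ with $s\in A_0$, and let $W$ be the rim of
$\{A,V(G)\setminus A\}$. It suffices to show that every tree
$\dc{W\cap V(T_s)}_{T_s}$ is rayless.

If not, some $T_s$ contains a comb attached to $W$, with spine $R$ say. Choose for
each tooth a neighbour on the other side of the cut. No vertex is chosen infinitely
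often, as it would dominate $R$. So infinitely many of the chosen vertices lie in
one tree $T_t$, where $t\ne s$. Apply the star-comb lemma to them in $T_t$. The
centre of a star would dominate $R$, and the spine of a comb would be a ray of $T$
that is disjoint from $R$ but equivalent to it. Both are impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
In a graph with a normal spanning tree, any two incomparable vertices are separated
by the finitely many vertices below both. So its inseparable sets are chains, and
hence countable.

By Corollary~\ref{cor:sufficient} and Theorems~\ref{thm:main} and~\ref{thm:local},
it suffices to show that the cuts described in the corollary are precisely the tame
ones. A side of a tame cut has finitely many components. Every comb in it that is
attached to the rim has infinitely many teeth in one rayless tree of that side, and
so is dominated there. Conversely, let $K$ be a component of a side of a cut as
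described, with rim $W$. The inseparable sets of $K$ are inseparable in $G$, and
hence countable. So $K$ has a rooted spanning tree $T$ none of whose rays is
dominated in $K$. Then $\dc{W\cap K}_T$ is rayless, since a rooted ray in it would be
the spine of a comb attached to $W$.
\end{proof}

\section{The Farey graph}\label{sec:farey}

\noindent In this section we prove Theorem~\ref{thm:farey}. We begin by showing that
the Farey graph is an obstruction.

\begin{lemma}\label{lem:finitecut}
Let $G$ be any graph in which no two vertices are joined by infinitely many
independent paths. Then every tame cut of $G$ is finite. In particular, if $G$ has
a reflecting spanning tree, then it is finitely separable.
\end{lemma}

\begin{proof}
Suppose that a tame cut is infinite. Then infinitely many of its edges join the same
two rayless trees, one on each side. Infinitely many of these edges share a vertex,
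or infinitely many are disjoint. In the first case, apply the star-comb lemma to
their other endvertices in the tree that contains them. In the second case, apply it
first in one tree and then, to the partners of the leaves obtained, in the other.
Either way we find two vertices joined by infinitely many independent paths. The
second assertion follows by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:farey}
The Farey graph has no reflecting spanning tree.
\end{corollary}

\begin{proof}
Its finite subgraphs are outerplanar, so it contains no subdivided $K_{2,3}$, and
Lemma~\ref{lem:finitecut} applies. Every edge lies in a triangle whose other two
edges were created in the next round. So with every edge, a cut contains a younger
one, and no cut is finite.
\end{proof}

For the converse we localise the splitting forests of Section~\ref{sec:cuts}. A
\emph{triple} $(A,C,B)$ consists of two disjoint non-empty finite vertex sets $A,B$
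and a component $C$ of $G-(A\cup B)$. It is \emph{good} if there is a rayless
$(A\cup B)$-forest in $G[A\cup C\cup B]$ that splits $A$ from $B$ in this graph, and
\emph{bad} otherwise. This depends only on $C$ and on how $A$ and $B$ partition
$N(C)$. In a bad triple, $C$ has neighbours in both $A$ and $B$, since otherwise the
edgeless forest would do. The key observation is that bad triples reproduce just like
the edges of the Farey graph; a recursion of this kind is also used in~\cite{Farey}.

\begin{lemma}\label{lem:bad}
Let $G$ be any connected graph without an infinite inseparable set, and let $(A,C,B)$
be a bad triple. Then there are a finite connected set $M\subseteq C$ with neighbours
in both $A$ and $B$, and disjoint sets $C_1,C_2\subseteq C\setminus M$, such that
$(A,C_1,M)$ and $(M,C_2,B)$ are bad triples.
\end{lemma}

\begin{proof}
Call a region \emph{shared} if it has neighbours in both $A$ and $B$. Starting with
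the shared region $C$, we divide regions in $\omega$ rounds. In each shared region $K$
obtained in the previous round we choose a finite connected set $E_K$ that contains a
neighbour of every vertex of $N(K)$. The components of $K-E_K$ are the regions
obtained in this round. Those that are not shared are not divided further, and we call
them \emph{leaves}. Let $X$ be the union of all the sets $E_K$.

Every vertex of $C\setminus X$ lies in a leaf. Otherwise it lies in shared regions
$K_0\supsetneq K_1\supsetneq\cdots$ from all rounds; let $D$ be the component of
$\bigcap_nK_n$ that contains it. Every neighbour of $D$ lies in $N(K_n)$ for all large
$n$. So the disjoint sets $E_{K_n}$ show that $N(D)$ is inseparable, and hence finite.
But then some $K_n$ avoids $N(D)$, which gives $K_n=D\subseteq K_{n+1}$, a
contradiction.

For a leaf $L$, let $M_L$ be the union of the finitely many sets $E_K$ with
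$K\supseteq L$. This set is connected, because each of these $E_K$ other than $E_C$ is
adjacent to the one from the previous round. Moreover, $N(L)\subseteq A\cup B\cup M_L$.

We claim that $(A,L,M_L)$ is bad for some leaf $L$ without a neighbour in $B$. Suppose
that all these triples are good, witnessed by forests $F_L$. Every set $E_K$ has a
neighbour in $B$, so we can join a spanning tree of it to $B$ by one edge. This yields
a rayless $(A\cup B)$-forest on $A\cup B\cup X$ in which all vertices of $X$ have their
roots in $B$. Adding the forests $F_L$, we obtain a rayless $(A\cup B)$-forest $F$. A
component of $C-F$ is either a component of some $L-F_L$, or a leaf with a neighbour
in $B$. In the first case, the roots of its neighbours lie all in $A$ or all in $B$,
by the choice of $F_L$ and since $M_L\subseteq X$. In the second case, all its
neighbours lie in $B\cup X$. So $F$ shows that $(A,C,B)$ is good, a contradiction.

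Let $C_1$ be a leaf as claimed. By symmetry, there is a leaf $C_2$ without a neighbour
in $A$ such that $(M_{C_2},C_2,B)$ is bad. As $C_1$ does have a neighbour in $A$, the
two leaves are distinct. The set $M:=M_{C_1}\cup M_{C_2}$ is as desired, because both
$M_{C_1}$ and $M_{C_2}$ include $E_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:farey}]
By Corollary~\ref{cor:farey}, assertions (i) and (ii) exclude each other. Both minor
relations are transitive, so it remains to show that every connected graph $G$ without
a reflecting spanning tree has a tight Farey minor.

If $G$ has an infinite inseparable set, we greedily find a subdivided $K^{\aleph_0}$,
and in it a subdivided Farey graph. Assign the inner vertices of every subdivided edge
to its younger endvertex, or to either endvertex in the case of the initial edge. This
gives finite branch sets.

So suppose that all inseparable sets of $G$ are finite. By Theorem~\ref{thm:main}, some
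two disjoint non-empty finite sets $A,B$ are not separated by a tame cut. Then
$(A,C,B)$ is bad for some component $C$ of $G-(A\cup B)$, since otherwise the union of
the forests witnessing goodness would contradict Lemma~\ref{lem:split}. Applying
Lemma~\ref{lem:bad} twice, we obtain a bad triple $(A',C',B')$ in which $A'$ and $B'$
are connected and adjacent.

Take $A'$ and $B'$ as branch sets for the initial edge of the halved Farey graph, and
assign the triple $(A',C',B')$ to this edge. Whenever an edge has been assigned a bad
triple, Lemma~\ref{lem:bad} provides a finite branch set $M$ for the vertex added on
this edge, and bad triples for the two new edges. Their middle sets are disjoint from
each other and from $M$, and all three sets lie in the middle set of the old triple. So
the branch sets are pairwise disjoint, and the halved Farey graph is a tight minor of
$G$. Contracting its initial edge yields the Farey graph.
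\end{proof}

\section{The order of a smallest counterexample}\label{sec:order}

\noindent We turn to Theorem~\ref{thm:order}. Countable families of infinite sets are
colourable, while the family of all countably infinite subsets of $\omega_1$ is not.
Hence $\aleph_1\le\mu\le2^{\aleph_0}$. Martin's axiom, applied to the finite partial
colourings, gives $\mu=2^{\aleph_0}$; so Theorem~\ref{thm:order} includes Komj\'ath's
result. On the other hand, $\mu=\aleph_1$ follows from the stick principle, which
asserts that there are $\aleph_1$ countably infinite sets such that every uncountable
subset of $\omega_1$ includes one of them. Compare~\cite[Section~3]{EMS} for these two
standard observations.

The lower bound in Theorem~\ref{thm:order} rests on the following lemma.

\begin{lemma}\label{lem:levels}
Let $(S_\alpha)$ be any star-comb sequence over $Z$ with fewer than $\mu$ members, and
let $Y$ be its body. Then $G$ contains a rayless $Z$-forest on $Y\cup Z$.
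\end{lemma}

\begin{proof}
Call an infinite set $A\subseteq Y\cup Z$ \emph{terminal} if it meets $Z$ infinitely or
meets infinitely many of the sets $Y_\beta$. If $A$ is not terminal, choose $\beta$ with
$A\cap Y_\beta$ infinite and put
\[
A':=\{\,a_\beta^n : A\cap Y_\beta^n\ne\emptyset\,\}.
\]
This is an infinite subset of $Z_\beta$. When we iterate this operation, the indices
$\beta$ decrease. So from the attachment set $A_\alpha$ of $S_\alpha$ we reach a
terminal set $A_\alpha^*$ in finitely many steps. Let $J_\alpha$ be the set of indices
$\beta$ for which $Y_\beta$ meets $A^*_\alpha$. By the definition of $\mu$, there is a
map $c$ from the index set to $\N$ that is unbounded on every infinite $J_\alpha$.

Define \emph{levels} recursively by $\ell(z):=\infty$ for $z\in Z$ and
\[
\ell(y):=\max\big\{c(\alpha),\ \min\{n,\ \ell(a_\alpha^n)-1\}\big\}\in\N
\qquad\text{for }y\in Y_\alpha^n .
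\]
Call a set \emph{high} if, for every $k\in\N$, infinitely many of its elements have
level greater than $k$. Every $A_\alpha^*$ is high, because it meets $Z$ infinitely or
$c$ is unbounded on $J_\alpha$. And if $A'$ is high, then so is $A$, by the definition
of $\ell$. Hence every $A_\alpha$ is high, and
$I_\alpha:=\{\,n:\ell(a_\alpha^n)>c(\alpha)\,\}$ is infinite.

We now choose a rayless forest $F_\alpha\subseteq S_\alpha$ that covers $Y_\alpha$ and
is rooted in $\{\,a_\alpha^n:n\in I_\alpha\,\}$. For $n\in I_\alpha$, attach $Y_\alpha^n$
to $a_\alpha^n$. If $S_\alpha$ is a comb, join each remaining $Y_\alpha^n$ along the spine
to the next $Y_\alpha^m$ with $m\in I_\alpha$. If $S_\alpha$ is a star, join all remaining
vertices through the centre to $a_\alpha^m$ for $m:=\min I_\alpha$.

Every $y\in Y_\alpha^n$ has a smaller level than its root in $F_\alpha$. For
$n\in I_\alpha$ this root is $a_\alpha^n$, and the claim is immediate from the definition
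of $\ell(y)$. For $n\notin I_\alpha$ we have $\ell(y)=c(\alpha)$, while all the roots of
$F_\alpha$ have larger levels.

The union of $Z$ and all the forests $F_\alpha$ is a $Z$-forest on $Y\cup Z$. A rooted ray
in it would pass through infinitely many sets $Y_\alpha$, and the levels of its last
vertices in these sets would form a strictly decreasing sequence in $\N$.
\end{proof}

For the upper bound we use a construction in the spirit of the counterexamples
in~\cite{ST,Thomassen}, with an arbitrary non-colourable family as its input.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $G$ be connected and of order less than $\mu$. For a wide set $D$, apply
Lemma~\ref{lem:envelope} to $N(D)$ and $D$, and then Lemma~\ref{lem:levels}. This yields a
screen for $D$. By Proposition~\ref{prop:bfs}, $G$ has a spanning tree without dominated
rays.

Now let $\mathcal A$ be a non-colourable family of $\mu$ infinite sets. By shrinking its
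members we may assume that they are countable. Put $W:=\bigcup\mathcal A$, and take a copy
$W_s$ of $W$ for every finite sequence $s$ of members of $\mathcal A$. Make $W_\emptyset$
complete. For every $s$ and every $A\in\mathcal A$, let $N_{sA}$ be the copy of $A$ in
$W_s$, and join it completely to $W_{sA}$. The resulting graph $G$ has order $\mu$. After
the deletion of finitely many vertices, every remaining vertex is still joined to the
infinite clique $W_\emptyset$. So $G$ is infinitely connected, and all its rays are
dominated.

Let $T$ be any spanning tree of $G$, rooted in $W_\emptyset$. For $s\ne\emptyset$, the
countable set $N_s$ separates $W_s$ from the root. Colour every vertex of $W_s$ with the
first vertex of $N_s$ on its path to the root in $T$. Since $\mathcal A$ is not colourable,
some set $N_{sA}\subseteq W_s$ receives only finitely many colours. Iterating this, we find
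sequences $s_1,s_2,\dots$, each extending the previous one by one term, and finite non-empty
sets $X_n\subseteq N_{s_n}$ such that every vertex of $N_{s_{n+1}}$ lies strictly above a
vertex of $X_n$ in $T$. In particular, this holds for the vertices of $X_{n+1}$. By K\H onig's
infinity lemma, the tree-order of $T$ has an infinite chain. So $T$ contains a ray.
\end{proof}

Finally, we confirm that the two conditions in Theorem~\ref{thm:main}~(ii) are independent.
The Farey graph satisfies the first, as its inseparable sets are finite, and hence violates the
second. The graph $G$ just constructed violates the first. But it satisfies the second: for
every non-empty finite vertex set $A_0$, the neighbours of $A_0$ have bounded distance in
$G-A_0$ from a fixed vertex. So they lie in a tree of bounded height in $G-A_0$, and the cut
$\{A_0,V(G)\setminus A_0\}$ is tame.

\end{document}
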